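# From higher-order derivations back to nominal ones: a corrected completeness theorem for the translation of PNL to HOL, with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowek and Gabbay translate restricted Permissive-Nominal Logic (PNL) into higher-order logic (HOL), and state that the translation is sound and complete. Their completeness argument builds Henkin models out of nominal renaming sets.

We show that the completeness statement is false. A HOL quantifier can be instantiated with an atom that the PNL quantifier forbids, and this gives a one-line counterexample.

We then prove what is true. The translation is sound as stated, and it is complete under one further condition on free atoms. Every sequent can be made to meet that condition by abstracting finitely many atoms in the arguments of its predicates. So all of restricted PNL does embed soundly and completely in HOL.

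The proof uses no models: we read HOL terms back as nominal terms, and do one induction on derivations.

## 1. Introduction

Permissive-Nominal Logic is a first-order logic whose terms can bind names [3]. Names are called *atoms*, and variables are called *unknowns*. Each unknown $X$ has a *permission set* $\mathit{pmss}(X)$, which says which atoms may be free in its instances.

Higher-order logic expresses binding with $\lambda$. Dowek and Gabbay [1] connect the two by a translation $\lfloor\text{-}\rfloor$, which depends on a finite list of atoms $D$. It turns atoms-abstraction into $\lambda$-abstraction, and an unknown into a function of the atoms in $D$ that it may contain. The question is then: *when does a HOL derivation of a translated sequent come from a PNL derivation?*

The main theorem of [1] says that it always does. More exactly, if $\Phi$ and $\Psi$ satisfy a *capture typing* condition with respect to $D$, then

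$$\Phi\vdash\Psi \text{ in restricted PNL}\quad\text{if and only if}\quad \lfloor\Phi\rfloor\vdash^\lambda\lfloor\Psi\rfloor \text{ in HOL.}$$

Left to right is soundness [1, Theorem 4.16], and right to left is completeness [1, Theorem 8.12].¹

**Completeness is false as stated, so we cannot prove it at that strength.** Take an atom $c\notin\mathit{pmss}(X)$ and let $D$ be empty. The sequent

$$\forall X.\mathsf P(X)\vdash \mathsf P(c)$$

is not derivable in restricted PNL, because $c$ is not a permitted instance of $X$. Its translation is an ordinary instance of universal instantiation in HOL.

¹ Statements and numbering refer to the 2011 text [1]. A journal version appeared as [2]; we have not checked its final sections against [1].

### 1.1 What can be proved

We prove three positive results.

- The translation is sound, exactly as stated in [1] (Theorem 4.6).
- The unchanged translation is complete if the free atoms of the sequent lie in $\mathit{pmss}(X)\setminus D$ for every quantifier $\forall X$ in negative position (Theorem 6.6). A single atom violating this condition can destroy completeness (Proposition 5.1).
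- Suppose we change one clause, translating $\mathsf P(r)$ to $\mathsf g(\lambda D.\lfloor r\rfloor)$ instead of $\mathsf g\,\lfloor r\rfloor$, and take $D$ large enough. Then the translation is sound and complete for **every** sequent (Theorem 6.9).

The argument for completeness in [1] uses two categories of nominal sets, a free functor between them, a Henkin model, cut-elimination, and a completeness theorem for PNL. We use none of these.

The only obstacle to copying a HOL derivation into PNL is that its witnesses need not be translations of nominal terms. We replace their untranslatable parts by a fixed unknown. This respects the permutations that occur in the sequent, and that is enough to preserve axioms.

### 1.2 Map of the paper

- Sections 2 and 3 recall the two logics.
- Section 4 recalls the translation and proves it sound.
- Section 5 gives the counterexamples.
- Section 6 proves completeness. The main argument consists of Lemmas 6.2 and 6.4 and the induction in Theorem 6.6.
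- Section 7 discusses earlier work and the ideas we take from it.

We assume only elementary facts about syntax with binding, and normalisation and confluence for the simply-typed $\lambda$-calculus. No result of [1] is assumed.

## 2. Permissive-Nominal Logic

### 2.1 Syntax

**Definition 2.1.** Fix **name sorts** $\nu$ and **base sorts** $\tau$. The **sorts** are

$$\alpha::=\nu\mid\tau\mid(\alpha,\dots,\alpha)\mid[\nu]\alpha .$$

Each $\nu$ has its own countable set of **atoms** $\mathbb A_\nu$, split into two infinite halves. Let $\mathbb A^<$ be the union of the first halves. A **permission set** is a set of atoms that differs finitely from $\mathbb A^<$. It therefore omits infinitely many atoms of each name sort.

A **permutation** $\pi$ is a sort-preserving bijection on atoms that moves finitely many of them. We write $(a\ b)$ for the swapping of $a$ and $b$. We say $\pi$ **fixes** a set when it fixes each of its elements.

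Each **unknown** $X$ has a sort $\mathit{sort}(X)$ and a permission set $\mathit{pmss}(X)$, and there are infinitely many unknowns for each such pair. Given term-formers $\mathsf f:(\alpha)\tau$ and proposition-formers $\mathsf P:\alpha$, the **terms** and **propositions** are the well-sorted expressions

$$r::=a\mid\pi{\cdot}X\mid(r,\dots,r)\mid\mathsf f(r)\mid[a]r
\qquad\qquad
\phi::=\bot\mid\mathsf P(r)\mid\phi\Rightarrow\phi\mid\forall X.\phi .$$

Here $\pi{\cdot}X$ has the sort of $X$, and $[a]r:[\nu]\alpha$ when $a\in\mathbb A_\nu$ and $r:\alpha$. We abbreviate $\mathit{id}{\cdot}X$ to $X$.

**Definition 2.2.** A permutation acts on a term by renaming all its atoms, abstracted or not, with $\pi{\cdot}(\pi'{\cdot}X)=(\pi\circ\pi'){\cdot}X$. The **free atoms** are given by

$$\mathit{fa}(a)=\{a\},\qquad \mathit{fa}(\pi{\cdot}X)=\pi{\cdot}\mathit{pmss}(X),\qquad \mathit{fa}([a]r)=\mathit{fa}(r)\setminus\{a\},$$

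and by unions in the other cases. In particular $\mathit{fa}(\forall X.\phi)=\mathit{fa}(\phi)$.

We identify expressions up to **$\alpha$-equivalence**, which is generated by two moves:

- replace a subterm $s$ by $(a\ b){\cdot}s$, where $a,b\notin\mathit{fa}(s)$;
- rename a bound unknown to a fresh one with the same sort and permission set.

A **substitution** $\theta$ maps finitely many unknowns $X$ to terms $\theta(X):\mathit{sort}(X)$ with $\mathit{fa}(\theta(X))\subseteq\mathit{pmss}(X)$. It acts simultaneously, and it avoids capture by $\forall$. It does *not* avoid capture by atoms-abstraction:

$$(\pi{\cdot}X)\theta=\pi{\cdot}\theta(X)\qquad\qquad([a]r)\theta=[a](r\theta).$$

As usual, these operations are well defined on $\alpha$-equivalence classes [4]. We record three more basic facts.

**Lemma 2.3.**

1. *If $\pi$ and $\pi'$ agree on $\mathit{fa}(r)$ then $\pi{\cdot}r=\pi'{\cdot}r$.*
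2. *If $b\notin\mathit{fa}(r)$ has the sort of $a$, then $[a]r=[b](b\ a){\cdot}r$.*
3. *If $[a]r=[a]s$ then $r=s$.*

*Proof.* For part 1, $\pi^{-1}\circ\pi'$ is a product of swappings of atoms outside $\mathit{fa}(r)$. Part 2 is a generating move.

For part 3, fix an atom $e\notin\mathit{fa}([a]r)$ of the sort of $a$, possibly $a$ itself. We check that $(e\ a){\cdot}r$ does not depend on the representative $[a]r$. A move inside $r$ does not change it. A swapping $\kappa$ at the root changes it to $((e\ \kappa(a))\circ\kappa){\cdot}r$. This is the same term by part 1, since both permutations send $a$ to $e$ and fix $\mathit{fa}([a]r)$. Now take $e=a$. ∎

### 2.2 Sequents and derivability

**Definition 2.4.** A **sequent** $\Phi\vdash\Psi$ is a pair of finite sets of propositions. A comma denotes union, which need not be disjoint. The rules of **restricted PNL** are:

$$\frac{}{\Phi,\phi\vdash\phi,\Psi}\,(\mathrm{Ax})\qquad\qquad
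\frac{}{\Phi,\bot\vdash\Psi}\,(\bot\mathrm L)$$

$$\frac{\Phi\vdash\phi,\Psi\qquad\Phi,\psi\vdash\Psi}{\Phi,\phi\Rightarrow\psi\vdash\Psi}\,({\Rightarrow}\mathrm L)\qquad\qquad
\frac{\Phi,\phi\vdash\psi,\Psi}{\Phi\vdash\phi\Rightarrow\psi,\Psi}\,({\Rightarrow}\mathrm R)$$

$$\frac{\Phi,\phi[X{:=}r]\vdash\Psi}{\Phi,\forall X.\phi\vdash\Psi}\,(\forall\mathrm L)\qquad\qquad
\frac{\Phi\vdash\phi,\Psi}{\Phi\vdash\forall X.\phi,\Psi}\,(\forall\mathrm R)$$

In $(\forall\mathrm L)$ we require $r:\mathit{sort}(X)$ and $\mathit{fa}(r)\subseteq\mathit{pmss}(X)$. In $(\forall\mathrm R)$ we require that $X$ is not free in $\Phi,\Psi$.

*Full* PNL has the stronger axiom $\Phi,\phi\vdash\pi{\cdot}\phi,\Psi$. Unless we say otherwise, PNL means restricted PNL.

## 3. HOL syntax and derivability

**Definition 3.1.** **HOL terms** are simply-typed $\lambda$-terms with tuples and constants. There is a type $o$ of propositions, and there are constants $\bot$, $\Rightarrow$, and $\forall_\beta:(\beta\to o)\to o$ for each type $\beta$. We write $\forall x.\xi$ for $\forall_\beta(\lambda x.\xi)$.

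We take terms up to $\alpha\beta$-conversion, and identify each term with its $\beta$-normal form.² Derivability $\vdash^\lambda$ is given by the six rules of Definition 2.4, except that $(\forall\mathrm L)$ accepts any witness of the right type. As in [1], neither logic has a cut rule.

² The HOL rules in [1] leave conversion implicit, but the soundness proof there works up to $\alpha\beta$. The counterexample in our Introduction uses no conversion.

Call a HOL proposition **prime** when it is not $\bot$, an implication, or of the form $\forall x.\xi$. Call a derivation **plain** when it uses $(\mathrm{Ax})$ only on prime propositions.

**Lemma 3.2.**

1. *Every derivable HOL sequent has a plain derivation.*
2. *Suppose a sequent has a plain derivation of height at most $n$. This remains true after adding propositions to either side, or after substituting a variable for a variable of the same type.*

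*Proof.* For part 1, expand each axiom by induction on the size of its proposition. For $\bot$ use $(\bot\mathrm L)$. For an implication use $({\Rightarrow}\mathrm R)$ and $({\Rightarrow}\mathrm L)$. For a quantifier use $(\forall\mathrm R)$ with a fresh variable, and $(\forall\mathrm L)$ with that variable as witness.

Part 2 is the usual induction on $n$, renaming eigenvariables where they clash. Substituting a variable for a variable creates no redex, so prime propositions stay prime. ∎

## 4. The translation from PNL to HOL, and its soundness

### 4.1 The translation

Fix a finite list $D$ of distinct atoms. For an unknown $X$, let $D_X$ be the sublist of atoms of $D$ that lie in $\mathit{pmss}(X)$, and let

$$H_X=\mathit{pmss}(X)\setminus D .$$

The atoms in $H_X$ are those that the translation will hide. For a list $E=e_1,\dots,e_n$ we write $t\,E$ for $t\,e_1\cdots e_n$, and $\lambda E.t$ and $[E]r$ for the iterated abstractions.

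**Definition 4.1** (from [1]). Name sorts and base sorts become distinct base types. Tuple sorts become tuple types, and $\lfloor[\nu]\alpha\rfloor=\lfloor\nu\rfloor\to\lfloor\alpha\rfloor$. Each $\mathsf f:(\alpha)\tau$ gives a constant $\mathsf g_{\mathsf f}:\lfloor\alpha\rfloor\to\lfloor\tau\rfloor$, and each $\mathsf P:\alpha$ gives a constant $\mathsf g_{\mathsf P}:\lfloor\alpha\rfloor\to o$.

Atoms of sort $\nu$ are regarded as HOL variables of type $\lfloor\nu\rfloor$, and infinitely many variables of that type are not atoms. Each unknown $X$ has its own variable $\hat X$, which is not an atom, typed so that $\hat X\,D_X:\lfloor\mathit{sort}(X)\rfloor$. Then:

$$\begin{aligned}
\lfloor a\rfloor&=a & \lfloor\pi{\cdot}X\rfloor&=\hat X\,(\pi{\cdot}D_X) & \lfloor[a]r\rfloor&=\lambda a.\lfloor r\rfloor\\
\lfloor\mathsf f(r)\rfloor&=\mathsf g_{\mathsf f}\lfloor r\rfloor & \lfloor(r_1,\dots,r_n)\rfloor&=(\lfloor r_1\rfloor,\dots,\lfloor r_n\rfloor) & \lfloor\mathsf P(r)\rfloor&=\mathsf g_{\mathsf P}\lfloor r\rfloor\\
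\lfloor\bot\rfloor&=\bot & \lfloor\phi\Rightarrow\psi\rfloor&=\lfloor\phi\rfloor\Rightarrow\lfloor\psi\rfloor & \lfloor\forall X.\phi\rfloor&=\forall\hat X.\lfloor\phi\rfloor
\end{aligned}$$

For a HOL term $t$, write $\mathit{fa}(t)$ for the set of atoms among its free variables. Permutations act on HOL terms by renaming variables.

**Lemma 4.2.**

1. *$\lfloor\pi{\cdot}r\rfloor=\pi{\cdot}\lfloor r\rfloor$.*
2. *$\mathit{fa}(\lfloor r\rfloor)\subseteq\mathit{fa}(r)$, and $\hat X$ is free in $\lfloor r\rfloor$ only if $X$ is free in $r$. The same holds for propositions.*
3. *If $\pi$ fixes $\mathit{fa}(t)$ then $t\,(\pi{\cdot}D_X)=\pi{\cdot}(t\,D_X)$.*

*Proof.* Parts 1 and 2 are immediate inductions, using $D_X\subseteq\mathit{pmss}(X)$. They also show that the translation respects the two moves generating $\alpha$-equivalence. Part 3 holds because $\pi{\cdot}t=t$. ∎

### 4.2 Capture typing

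**Definition 4.3.** An occurrence $\pi{\cdot}X$ is **safe** when $\pi$ fixes $H_X$ and no abstraction above the occurrence binds an atom of $H_X$. A term, proposition or sequent is **safe** when all its occurrences of unknowns, free or bound, are safe.

This is the capture typing $D\vdash\phi$ of [1, Definition 4.6], unfolded. That judgement collects the atoms abstracted above $\pi{\cdot}X$ in a set $A$. It then requires every atom of $\mathit{pmss}(X)$ that is in $A$, or is moved by $\pi$, to be in $D$.

**Remark 4.4.** If $s$ contains a safe occurrence of $X$, then $H_X\subseteq\mathit{fa}(s)$. So a swapping of two atoms outside $\mathit{fa}(s)$ fixes $H_X$, and the occurrence stays safe. Thus safety is invariant under $\alpha$-equivalence.

### 4.3 Soundness

**Lemma 4.5.** *Suppose the free occurrences of $X$ in $\phi$ are safe, $r:\mathit{sort}(X)$, and $\mathit{fa}(r)\subseteq\mathit{pmss}(X)$. Put $t=\lambda D_X.\lfloor r\rfloor$. Then $\lfloor\phi[X{:=}r]\rfloor=\lfloor\phi\rfloor[\hat X{:=}t]$.*

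*Proof.* Note that $\mathit{fa}(t)\subseteq H_X$. We use induction on $\phi$ and its terms, taking bound unknowns fresh. Two cases need comment.

- *The case $\pi{\cdot}X$.* Since $\pi$ fixes $H_X$, Lemma 4.2 gives $t\,(\pi{\cdot}D_X)=\pi{\cdot}(t\,D_X)=\pi{\cdot}\lfloor r\rfloor=\lfloor\pi{\cdot}r\rfloor$.
- *The case $[a]s$, where $X$ occurs in $s$.* Safety gives $a\notin H_X$. So $a$ is not free in $t$, and the substitution passes under $\lambda a$. ∎

**Theorem 4.6 (Soundness).** *If $\Phi\vdash\Psi$ is safe and derivable, then $\lfloor\Phi\rfloor\vdash^\lambda\lfloor\Psi\rfloor$.*

*Proof.* We use induction on the derivation, assuming only that *bound* occurrences of unknowns are safe. This assumption passes from the conclusion of each rule to its premises. For $(\forall\mathrm L)$, this is because substitution creates no bound occurrences and leaves the remaining ones unchanged.

Each rule then translates to the HOL rule of the same name. We use Lemma 4.5 for $(\forall\mathrm L)$, and Lemma 4.2(2) for the side-condition of $(\forall\mathrm R)$. ∎

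## 5. Why capture typing is not enough for completeness

**Proposition 5.1.** *Let $D$ be any list, let $X$ be an unknown of name sort $\nu$, and let $c\in\mathbb A_\nu\setminus H_X$. Let $E$ be a list of distinct atoms, not containing $c$, with the same sorts as $D_X$. For $\mathsf P$ of the appropriate arity, the sequent*

$$\forall X.\mathsf P([D_X]X)\ \vdash\ \mathsf P([E]c)$$

*is safe and is not derivable, but its translation is derivable.*

*Proof.* The sequent is safe because $D_X$ and $H_X$ are disjoint. Its translation is

$$\forall\hat X.\,\mathsf g_{\mathsf P}(\lambda D_X.\hat X\,D_X)\ \vdash^\lambda\ \mathsf g_{\mathsf P}(\lambda E.c),$$

which follows by $(\forall\mathrm L)$ with witness $\lambda E.c$, and $(\mathrm{Ax})$.

A PNL derivation could only use $(\forall\mathrm L)$ and $(\mathrm{Ax})$. It would therefore need $[D_X]r=[E]c$ for some $r$ with $\mathit{fa}(r)\subseteq\mathit{pmss}(X)$. But $\mathit{fa}([D_X]r)\subseteq H_X$, whereas $c$ is free in $[E]c$ and is not in $H_X$. ∎

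**Example 5.2.** There are two ways for $c$ to lie outside $H_X$.

- *It is not permitted.* With $D$ empty we obtain $\forall X.\mathsf P(X)\vdash\mathsf P(c)$. In fact this sequent is a counterexample for every $D$, using the witness $\lambda E.c$.
- *It is permitted, but belongs to $D$.* Let $D$ consist of one atom $a\in\mathit{pmss}(X)$, and let $b\ne a$. We obtain $\forall X.\mathsf P([a]X)\vdash\mathsf P([b]a)$.

Passing to full PNL does not remove the problem. In the second setting, consider $\forall X.\mathsf P(a,[a]X)\vdash\mathsf P(a,[b]a)$. Its translation is derivable. However, in every permutation of an instance $\mathsf P(a,[a]r)$, the first component is not free in the second.

**Remark 5.3.** The first example also locates a gap in [1]. Interpreting $\mathsf P$ as "is different from $c$" gives a countermodel to it, and this predicate is not equivariant. Definition 7.6 of [1] interprets $\mathsf g_{\mathsf P}$ using a functor that is defined only on equivariant maps. The quantifier case of Lemma 8.10 then uses invariance under renaming to shrink the range of $\hat X$ to the permitted values. For this predicate, that step changes the truth-value.

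## 6. Completeness of the translation

### 6.1 Reading HOL terms back

In this subsection we fix a permission set $S$. For each sort $\alpha$ we also fix an unknown $J_\alpha$ of sort $\alpha$ with permission set $S$.

**Definition 6.1.** For a normal HOL term $t:\lfloor\alpha\rfloor$, define its **read-back** $\lceil t\rceil:\alpha$ by:

$$\begin{aligned}
\lceil a\rceil&=a\\
\lceil(t_1,\dots,t_n)\rceil&=(\lceil t_1\rceil,\dots,\lceil t_n\rceil)\\
\lceil\mathsf g_{\mathsf f}\,t\rceil&=\mathsf f(\lceil t\rceil)\\
\lceil\lambda a.t\rceil&=[a]\lceil t\rceil &&\text{choosing the bound variable to be an atom }a\notin S\\
\lceil\hat X\,(\pi{\cdot}D_X)\rceil&=\pi{\cdot}X&&\text{if }H_X\subseteq S\text{ and }\pi\text{ fixes }H_X\\
\lceil t\rceil&=J_\alpha&&\text{in every other case.}
\end{aligned}$$

The type $\lfloor\alpha\rfloor$ determines $\alpha$, and each recursive call is at a type of this form.

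**Lemma 6.2.** *The read-back is well defined, and:*

1. *$\mathit{fa}(\lceil t\rceil)\subseteq\mathit{fa}(t)\cup S$.*
2. *If $\pi$ fixes $S$ then $\lceil\pi{\cdot}t\rceil=\pi{\cdot}\lceil t\rceil$.*

*Proof.* We prove the three claims together, by induction on the size of $t$. The first three clauses are immediate.

- *The case $\lambda a.t$.* Any other choice of bound atom has the form $\lambda b.(b\ a){\cdot}t$ with $b\notin\mathit{fa}(t)\cup S$. Then $(b\ a)$ fixes $S$, and by induction $b\notin\mathit{fa}(\lceil t\rceil)$. So by induction and Lemma 2.3(2),
$$[b]\lceil(b\ a){\cdot}t\rceil=[b](b\ a){\cdot}\lceil t\rceil=[a]\lceil t\rceil .$$
Parts 1 and 2 follow by induction, noting for part 2 that $\pi(a)\notin S$.

- *The case $\hat X\,(\pi'{\cdot}D_X)$, with $H_X\subseteq S$ and $\pi'$ fixing $H_X$.* The term determines $X$, and it determines $\pi'$ on $D_X\cup H_X=\mathit{pmss}(X)$. So it determines $\pi'{\cdot}X$, by Lemma 2.3(1). Part 1 holds because $\mathit{fa}(\pi'{\cdot}X)=\pi'{\cdot}D_X\cup H_X$. Part 2 holds because $\pi\circ\pi'$ also fixes $H_X$.

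- *The default case.* Part 1 holds because $\mathit{fa}(J_\alpha)=S$. The permutations fixing $S$ form a group, and they preserve the set of terms covered by the first five clauses. Hence they preserve its complement, and $\lceil\pi{\cdot}t\rceil=J_\alpha=\pi{\cdot}J_\alpha$. ∎

**Definition 6.3.** Call a finite HOL substitution $\sigma$ **admissible** when every variable in its domain has the form $\hat X$, with

$$\mathit{fa}(\sigma(\hat X))\subseteq S\subseteq H_X .$$

For each such $X$ put $\sigma^*(X)=\lceil\sigma(\hat X)\,D_X\rceil$, and let $\sigma^*$ leave other unknowns alone.

By Lemma 6.2(1), $\mathit{fa}(\sigma^*(X))\subseteq S\cup D_X\subseteq\mathit{pmss}(X)$. So $\sigma^*$ is a PNL substitution.

The next lemma says that read-back undoes the translation, even after an admissible substitution.

**Lemma 6.4.** *Suppose $r$ is safe, $H_X\subseteq S$ for every $X$ in $r$, and $\sigma$ is admissible. Then*

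$$\big\lceil\,\lfloor r\rfloor\sigma\,\big\rceil=r\sigma^* .$$

*Proof.* By Lemma 2.3(2) and Remark 4.4, we may write $r$ so that no abstraction binds an atom of $S$. We use induction on this representative. Atoms, tuples and term-formers are immediate.

- *The case $[a]s$.* Since $a\notin S$, it is not free in any value of $\sigma$. So $\lfloor[a]s\rfloor\sigma=\lambda a.(\lfloor s\rfloor\sigma)$, which by induction reads back as $[a](s\sigma^*)=([a]s)\sigma^*$.

- *The case $\pi{\cdot}X$, with $\hat X$ not in the domain of $\sigma$.* This is the fifth clause of Definition 6.1.

- *The case $\pi{\cdot}X$, with $\sigma(\hat X)=t$.* By safety $\pi$ fixes $H_X$, so it fixes $S$ and $\mathit{fa}(t)$. By Lemmas 4.2(3) and 6.2(2),
$$\lceil t\,(\pi{\cdot}D_X)\rceil=\lceil\pi{\cdot}(t\,D_X)\rceil=\pi{\cdot}\lceil t\,D_X\rceil=(\pi{\cdot}X)\sigma^*. \qquad ∎$$

### 6.2 The completeness proof

**Definition 6.5.** A quantifier in $\Phi\vdash\Psi$ is **negative** when it occurs in $\Phi$ inside an even number of antecedents of implications, or in $\Psi$ inside an odd number. These are the quantifiers on which $(\forall\mathrm L)$ may come to act.

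**Theorem 6.6 (Completeness).** *Suppose $\Phi\vdash\Psi$ is safe, and*

$$\mathit{fa}(\Phi,\Psi)\subseteq\mathit{pmss}(X)\setminus D\quad\text{for every negative quantifier }\forall X. \tag{C}$$

*If $\lfloor\Phi\rfloor\vdash^\lambda\lfloor\Psi\rfloor$, then $\Phi\vdash\Psi$ is derivable.*

*Proof.* Let $S$ be the intersection of the sets $H_X$ over the negative quantifiers $\forall X$. If there are none, let $S$ be any permission set containing $\mathit{fa}(\Phi,\Psi)$. In either case $S$ is a permission set.

Call a sequent *good* when it is safe, its free atoms lie in $S$, and $S\subseteq H_X$ for each of its negative quantifiers $\forall X$. The given sequent is good. By Lemma 3.2(1), it suffices to prove the following claim and take $\sigma$ empty.

> *Suppose $\Phi\vdash\Psi$ is good and $\sigma$ is admissible. If $\lfloor\Phi\rfloor\sigma\vdash^\lambda\lfloor\Psi\rfloor\sigma$ has a plain derivation of height at most $n$, then $\Phi\sigma^*\vdash\Psi\sigma^*$ is derivable.*

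We use induction on $n$, and consider the last rule. By Lemma 3.2(2) we may assume that each premise contains the whole conclusion.

The substitution $\sigma$ acts only inside the arguments of the constants $\mathsf g_{\mathsf P}$. So the principal proposition is $\lfloor\chi\rfloor\sigma$ for some $\chi$ with the same outer form, on the same side of $\Phi\vdash\Psi$. Adding immediate subformulas of $\chi$, on the sides where the rule puts them, keeps the sequent good.

If $\chi=\forall X.\phi$, we choose $X$ fresh for $\Phi$, $\Psi$ and $\sigma^*$, with $\hat X$ fresh for $\sigma$. Then

$$\lfloor\chi\rfloor\sigma=\forall\hat X.(\lfloor\phi\rfloor\sigma)\qquad\text{and}\qquad\chi\sigma^*=\forall X.(\phi\sigma^*).$$

- *The case of $(\mathrm{Ax})$.* The derivation is plain, so there are $\mathsf P(r)\in\Phi$ and $\mathsf P(s)\in\Psi$ with $\lfloor r\rfloor\sigma=\lfloor s\rfloor\sigma$. By Remark 4.4, every unknown $Y$ in $r$ or $s$ has $H_Y\subseteq S$. Lemma 6.4 gives $r\sigma^*=s\sigma^*$, and we use $(\mathrm{Ax})$.

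- *The cases of $(\bot\mathrm L)$, $({\Rightarrow}\mathrm L)$ and $({\Rightarrow}\mathrm R)$.* Apply the inductive hypothesis to the premises, if any, with the same $\sigma$. Then use the same rule in PNL.

- *The case of $(\forall\mathrm R)$.* By Lemma 3.2(2) we may rename the eigenvariable to $\hat X$, so that the premise is $\lfloor\Phi\rfloor\sigma\vdash^\lambda\lfloor\phi,\Psi\rfloor\sigma$. The inductive hypothesis gives $\Phi\sigma^*\vdash\phi\sigma^*,\Psi\sigma^*$. Since $X$ is fresh, $(\forall\mathrm R)$ applies.

- *The case of $(\forall\mathrm L)$.* The premise adds $(\lfloor\phi\rfloor\sigma)[\hat X{:=}t]$ on the left, for some witness $t$.

  All atoms free in the conclusion lie in $S$, by Lemma 4.2(2) and admissibility. Use Lemma 3.2(2) to replace, in the premise, each free atom of $t$ outside $S$ by a variable that is not an atom. This changes only the witness, so we may assume $\mathit{fa}(t)\subseteq S$.

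  The quantifier is negative, so $S\subseteq H_X$. Hence extending $\sigma$ by $\hat X\mapsto t$ gives an admissible substitution $\sigma_1$, and the premise is $\lfloor\Phi,\phi\rfloor\sigma_1\vdash^\lambda\lfloor\Psi\rfloor\sigma_1$. Put $r=\sigma_1^*(X)$. By the inductive hypothesis and the freshness of $X$,
$$\Phi\sigma^*,\ (\phi\sigma^*)[X{:=}r]\ \vdash\ \Psi\sigma^*$$
  is derivable. Since $\mathit{fa}(r)\subseteq\mathit{pmss}(X)$, we conclude by $(\forall\mathrm L)$. ∎

Condition (C) is vacuous when there are no negative quantifiers. At the other extreme, the sequent of Proposition 5.1 has free atoms $H_X\cup\{c\}$, so it violates (C) by just one atom.

### 6.3 Arbitrary sequents

We can always arrange (C) by abstracting the offending atoms.

**Definition 6.7.** Say that $D$ **covers** a sequent when, for some choice of representatives, $D$ contains:

- every atom that occurs in the sequent as a term, is abstracted, or is moved by the permutation in some $\pi{\cdot}X$; and
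- every atom on which $\mathit{pmss}(X)$ differs from $\mathbb A^<$, for each unknown $X$ in the sequent, free or bound.

These are finitely many atoms, so every sequent is covered by some $D$.

Let $\nu_1,\dots,\nu_n$ be the sorts of the atoms in $D$. For each $\mathsf P:\alpha$, take a new proposition-former $\overline{\mathsf P}:[\nu_1]\dots[\nu_n]\alpha$. Obtain $\overline\phi$ from $\phi$ by replacing each $\mathsf P(r)$ with $\overline{\mathsf P}([D]r)$.

**Lemma 6.8.** *$\Phi\vdash\Psi$ is derivable if and only if $\overline\Phi\vdash\overline\Psi$ is derivable.*

*Proof.* The map $\phi\mapsto\overline\phi$ is injective by Lemma 2.3(3). It preserves free unknowns and commutes with $\bot$, $\Rightarrow$ and $\forall$. It also commutes with substitution, because $([D]r)\theta=[D](r\theta)$. The two signatures have the same terms.

So the map sends rule instances to rule instances. Conversely, a rule instance whose conclusion is in its image is the image of a rule instance; for $(\mathrm{Ax})$ this uses injectivity. Both directions follow by induction on derivations. ∎

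**Theorem 6.9 (Soundness and completeness for all sequents).** *Let $\Phi\vdash\Psi$ be any sequent, and let $D$ cover it. Then*

$$\Phi\vdash\Psi\text{ is derivable in restricted PNL}\quad\text{if and only if}\quad\lfloor\overline\Phi\rfloor\vdash^\lambda\lfloor\overline\Psi\rfloor .$$

*Proof.* Put $S=\mathbb A^<\setminus D$. Every unknown $X$ in the sequent has $H_X=S$. Every abstracted or moved atom in $\overline\Phi\vdash\overline\Psi$ is in $D$, so this sequent is safe.

For each $\mathsf P(r)$ in the original sequent we have $\mathit{fa}(r)\subseteq D\cup S$, and so $\mathit{fa}([D]r)\subseteq S$. Thus $\overline\Phi\vdash\overline\Psi$ satisfies (C). Now combine Lemma 6.8 with Theorems 4.6 and 6.6. ∎

**Example 6.10.** Return to $\forall X.\mathsf P(X)\vdash\mathsf P(c)$. Take $\mathit{pmss}(X)=\mathbb A^<$ and $c\notin\mathbb A^<$, and let $D$ consist of $c$ alone. The amended translation is

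$$\forall\hat X.\,\mathsf g_{\overline{\mathsf P}}(\lambda c.\hat X)\ \vdash^\lambda\ \mathsf g_{\overline{\mathsf P}}(\lambda c.c).$$

This is not derivable, because substitution in HOL cannot capture $c$.

## 7. Conclusions

Restricted PNL embeds faithfully in HOL, as Dowek and Gabbay intended, but capture typing alone does not make their translation faithful. Capture typing ensures that every PNL instance of a quantifier is available in HOL. Completeness also needs the additional HOL instances to be harmless, and condition (C) ensures this.

The amended translation needs no guards on quantifiers and no axioms. Its cost is that $D$ may be longer than capture typing requires, and that the types of the predicate constants depend on $D$.

### 7.1 The proof in perspective

The translation, its capture typing and the soundness theorem are from [1]. Our soundness proof follows the one there, including Lemma 4.5. Tracking only bound unknowns lets us omit its change to a larger list $D'$.

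The translation of terms has a longer history. Its image consists of Miller's higher-order patterns [7]. Applying a variable to the names it may depend on is known as *raising*, and Urban, Pitts and Gabbay discuss its use for nominal terms [9]. Levy and Villaret [6] reduce nominal unification to pattern unification, and translate pattern unifiers back. Dowek, Gabbay and Mulligan [4] treat the permissive case, including capturable atoms and injectivity. Definition 6.1 extends this kind of inverse translation to all terms of the relevant types.

The device of Subsection 6.3 is also borrowed. Levy and Villaret abstract the atoms of a problem in front of each equation. Gacek [5] translates $\alpha$Prolog into a logic with the $\nabla$-quantifier, binding the names in scope in front of each atomic formula, and proves correctness syntactically. His is the closest earlier argument that we know. It concerns ground goals and logic programs, whereas we must handle classical sequents, eigenvariables and arbitrary HOL witnesses.

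Replacing unwanted parts of higher-order witnesses by a default is a familiar method in proof theory. Nadathur and Miller use it for higher-order Horn clauses [8].

What we add is the counterexample, condition (C), and the observation that one default unknown per sort gives a read-back equivariant enough to transport derivations. We know of no earlier correction or syntactic proof of the completeness theorem of [1].

### 7.2 Future work

Our results concern the calculi of [1], and we have not treated the equivariant axiom of full PNL.

Nor have we added $\eta$-conversion to HOL, which would change the answer. Let $D$ consist of one atom $a\notin\mathit{pmss}(X)$ of sort $\nu$. Suppose $\mathit{pmss}(Y)=\mathit{pmss}(X)\cup\{a\}$ and $\mathit{sort}(X)=[\nu]\mathit{sort}(Y)$. Then $\forall Y.\mathsf P([a]Y)\vdash\mathsf P(X)$ is safe and satisfies (C). It is not derivable, since no abstraction equals the term $X$, but its translation is derivable using $\eta$. A version of Theorem 6.9 with $\eta$ would have to restrict unknowns of abstraction sort, or give PNL a way to decompose them.
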